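\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\sh}{\mathcal}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Fat points on K3 surfaces in arbitrary characteristic]{Linear systems with fat points on K3 surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general fat points of any multiplicities impose the expected number of conditions on the primitive linear system of a general K3 surface, in every characteristic. The same is true of any finite planar scheme in general position. We also prove the positive characteristic part of Zahariuc's conjecture on the Atiyah ruled surface, for every elliptic curve and any number of points. For the $d$th multiple of the polarization on a very general complex K3 surface of genus at least $4$, we show that a special system has virtual dimension less than $3d^2/2$ in absolute value.
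\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $\kk$, a smooth projective surface $S$ over $\kk$, and a line bundle ${\sh L}$ on $S$ without higher cohomology. We write $|{\sh L}(m_1,\dots,m_n)|$ for the system of divisors in $|{\sh L}|$ with multiplicities at least $m_1,\dots,m_n$ at $n$ general points. Its \emph{virtual dimension} is
$$ v = \dim |{\sh L}| - \sum_{i=1}^n \binom{m_i+1}{2}, $$
and it is \emph{nonspecial} if its dimension is $\max\{-1,v\}$.

It will be convenient to allow more general conditions. Call a finite $\kk$-scheme $Z$ \emph{planar} if its tangent spaces have dimension at most $2$. The embeddings $Z \hookrightarrow S$ then form an irreducible variety. We say that $Z$ is \emph{nonspecial for} $(S,{\sh L})$ if $\HH^0(S,{\sh L}) \to \HH^0(Z,{\sh L}|_Z)$ has maximal rank for a general embedding. For a union of fat points this is the previous notion.

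Zahariuc \cite[Theorem 0.2]{Za19} proved that, in characteristic $0$, the primitive system of a general K3 surface is nonspecial when all $m_i \leq 3$. He reduced the problem to the Atiyah ruled surface, the projectivization of the nonsplit extension of ${\sh O}_E$ by ${\sh O}_E$ on an elliptic curve $E$. Let $E_\infty$ be its distinguished section and $F_q$ the fiber over $q \in E$. Conjecture 2.5 of \cite{Za19} predicts that, for general $E$, the least $\ell$ for which $|F_q+\ell E_\infty|$ has a member of multiplicity at least $m$ at a general point is
\begin{equation}\label{lambda}
\lambda(m) = \begin{cases}
\binom{m+1}{2} & \text{if } \mathrm{char}(\kk)=0 \text{ or } m \leq p = \mathrm{char}(\kk), \\[2pt]
\binom{p+1}{2} + p(m-p) & \text{if } m > p = \mathrm{char}(\kk) > 0.
\end{cases}
\end{equation}
In \cite{Za23}, he deduced the characteristic $0$ part of the conjecture from the Treibich--Verdier theory of tangential covers and an analytic theorem of Segal and Wilson \cite{SW85}. This removed the bound on the multiplicities over $\cc$, for K3 surfaces and also for abelian surfaces, certain elliptic ruled surfaces and certain plane systems. That paper is the closest to ours. It does not treat positive characteristic, and our first result settles the rest of the conjecture.

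\begin{thm}\label{atiyah}
Let $S$ be the Atiyah ruled surface of any elliptic curve over $\kk$, and let ${\sh L}_\ell = {\sh O}_S(F_q+\ell E_\infty)$. For all $\ell \geq 0$ and $m_1,\dots,m_n \geq 1$,
$$ \dim |{\sh L}_\ell(m_1,\dots,m_n)| = \max\Big\{-1,\ \ell - \sum_{i=1}^n \lambda(m_i)\Big\}. $$
In particular, \cite[Conjecture 2.5]{Za19} holds in every characteristic.
\end{thm}

Thus in characteristic $p$ a nonempty system of this kind is special exactly when some multiplicity exceeds $p$, and the reduction of \cite{Za19} cannot give nonspeciality on K3 surfaces beyond multiplicity $p$. Our main theorem shows that K3 surfaces do not inherit this speciality.

\begin{thm}\label{main}
Let $\kk$ have any characteristic and let $Z$ be a finite planar $\kk$-scheme.

(a) For every $g \geq 2$, $Z$ is nonspecial for a general primitively polarized K3 surface $(S,{\sh L})$ of degree $2g-2$. Moreover, on a dense open subset of the moduli space, the systems $|{\sh L}(m_1,\dots,m_n)|$ are nonspecial for all $n$ and all $m_1,\dots,m_n$.

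(b) For every $d \geq 1$, $Z$ is nonspecial for $(X,{\sh O}_X(e-dK_X))$, where $X$ is the blowup of $\pp^2$ at nine general points and $e$ is the last exceptional curve. In particular, plane curves of degree $3d$ with general points of multiplicities $d,\dots,d$ (eight times), $d-1,m_{10},\dots,m_n$ form a nonspecial system.
\end{thm}

For fat points in characteristic $0$, Theorems \ref{atiyah} and \ref{main} are contained in \cite[Theorem 1.1]{Za23}. Our proofs are algebraic and independent of that paper.

For multiples of the polarization, De Volder and Laface \cite{DL05a} conjecture that the only special systems on a very general complex K3 surface are $|{\sh L}^{d}(2d)|$ in genus $3$ and $|{\sh L}^{d}(d,d)|$ in genus $2$, with $d \geq 2$; see also \cite{DL05b}. We do not prove this conjecture for $d \geq 2$. We do confine any counterexample to a range of virtual dimensions which is independent of the genus, the number of points and the multiplicities.

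\begin{thm}\label{multiples}
Let $\kk = \cc$, $g \geq 4$ and $d \geq 2$. Let $Z$ be a finite planar scheme and put $v = d^2(g-1)+1-\operatorname{length}(Z)$. If $(S,{\sh L})$ is a general primitively polarized K3 surface of degree $2g-2$, then $Z$ is nonspecial for $(S,{\sh L}^d)$, except possibly when
\begin{equation}\label{window}
-\frac{(d-1)(3d+2)}{2} \leq v \leq \frac{(d-1)(3d-2)}{2}.
\end{equation}
In particular, on a very general such surface, every system $|{\sh L}^d(m_1,\dots,m_n)|$ with $|v| \geq 3d^2/2$ is nonspecial.
\end{thm}

The recent theorems on maximal Seshadri constants \cite{OAI26, It26, Ro26} are complementary to these statements. Where they apply, they are asymptotically sharp as $d \to \infty$ for a fixed number of points of equal multiplicity.

The proofs rest on varying the line bundle on $E$ while keeping $Z$ fixed. On the Atiyah surface, differentiation with respect to $q$ raises $\ell$ by one and preserves vanishing on $Z$. This is an algebraic version of the way derivatives of the Baker function generate a point of the Grassmannian in \cite{SW85}. For K3 surfaces, we replace the Atiyah surface by $\pp({\sh O}_E \oplus \eta)$, with $\eta$ of degree $0$ and infinite order, and differentiation by translation by $\eta$. The elliptic curves responsible for speciality in characteristic $p$ then disappear. Theorem \ref{multiples} needs a second operator, which comes from the heat equation.

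\section{Finite schemes and affine bundles over an elliptic curve}

Let $Z$ be a finite planar scheme with $n$ points and $S$ a smooth irreducible surface. The scheme $\mathrm{Mor}(Z,S)$ is a bundle of affine spaces over $S^n$, and the embeddings form a dense open subset of it. The rank of the pullback map on a finite dimensional space of sections is lower semicontinuous on $\mathrm{Mor}(Z,S)$. So it is enough to check maximal rank for one morphism $Z \to S$, and nonspeciality is unaffected by extension of the algebraically closed ground field.

For a smooth family of surfaces, the relative scheme of morphisms from $Z$ is smooth over the base, so its structure map is open. Semicontinuity of $h^0$ and $h^1$ of ${\sh L} \otimes {\sh I}_Z$ gives the following.

\begin{lem}\label{open}
In a smooth projective family of surfaces carrying a line bundle without higher cohomology on the fibers, nonspeciality of $Z$ is an open condition on the base. \qed
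\end{lem}

Let $E$ be an elliptic curve. We will use two surfaces which are affine over $E$; all projections to $E$ are denoted by $\rho$.

The first is the complement $A$ of $E_\infty$ in the Atiyah ruled surface $S$. We recall from \cite[\S2.1, especially Lemma 2.1 and Propositions 2.2 and 2.3]{Za19} the following facts.
\begin{itemize}
\item The normal bundle of $E_\infty$ is trivial, $h^0({\sh O}_S(E_\infty))=1$, and $h^0({\sh L}_\ell) = \ell+1$. Translations of $E$ lift to automorphisms of $S$.
\item In characteristic $0$, $A$ contains no complete curve.
\item In characteristic $p$, $|pE_\infty|$ is a pencil whose members other than $pE_\infty$ are smooth genus one curves contained in $A$.
\end{itemize}
The order of pole along $E_\infty$ filters $\rho_*{\sh O}_A$ with successive quotients ${\sh O}_E$.

The second is $G = \Spec_E \bigoplus_{j \in \zz} \eta^j$, where $\eta \in \Pic^0(E)$. It is the complement in $P = \pp({\sh O}_E \oplus \eta)$ of two disjoint sections $E_0$ and $E_\infty$, with normal bundles $\eta^{-1}$ and $\eta$. We have $\rho^*\eta \cong {\sh O}_P(E_\infty-E_0)$. For $M \in \Pic(E)$ and $a \leq b$, put
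$$ V_{a,b}(M) = \HH^0\big(P,\rho^*M(bE_\infty-aE_0)\big) = \bigoplus_{j=a}^b \HH^0(E,M \otimes \eta^j) \subset \HH^0(G,\rho^*M). $$
The trivialization of $\rho^*\eta$ on $G$ gives identifications
\begin{equation}\label{shift}
V_{a,b}(M \otimes \eta) = V_{a+1,b+1}(M),
\end{equation}
compatible with restriction to subschemes of $G$. If $\eta$ has infinite order, then $G$ contains no complete curve, whatever the characteristic. Indeed, $\eta$ would become trivial on the normalization of such a curve, which is finite over $E$, and taking the norm would show that $\eta$ is torsion.

\begin{lem}\label{span}
Let $U=G$ with $\eta$ of infinite order, or let $U = A$ with $\mathrm{char}(\kk)=0$. For every $M \in \Pic^1(E)$ and every finite subscheme $Z \subset U$, the map $\HH^0(U,\rho^*M) \to \HH^0(Z,\rho^*M|_Z)$ is surjective.
\end{lem}

\begin{proof}
Choose a nontrivial torsion line bundle $\xi$ on $E$. The sheaf $\xi \otimes \rho_*{\sh O}_U$ is an increasing union of iterated extensions of nontrivial line bundles of degree $0$. Hence $\HH^1(U,\rho^*\xi)=0$.

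The space $\HH^0(U,\rho^*(M \otimes \xi^{-1}))$ is infinite dimensional, so it contains a nonzero section whose zero scheme $\Gamma$ contains $Z$. By the exact sequence
$$ 0 \longrightarrow \rho^*\xi \longrightarrow \rho^*M \longrightarrow \rho^*M|_\Gamma \longrightarrow 0, $$
every section of $\rho^*M$ on $\Gamma$ extends to $U$. The curve $\Gamma$ has no complete component, so it is affine. Therefore every section on $Z$ extends to $\Gamma$.
\end{proof}

\section{The case of ruled surfaces}

\subsection{The Atiyah ruled surface}

In this subsection $S$ is the Atiyah ruled surface, $K = \kk(E)$, and $q \in E(K)$ is the generic point. We regard
$$ V_\ell = \HH^0(S_K,{\sh O}(F_q+\ell E_\infty)), \qquad V = \bigcup_{\ell} V_\ell = \HH^0(A_K,{\sh O}(F_q)) $$
as spaces of rational functions on $S_K$. Note that $V_{-1}=0$ and $V_0=K$. A finite subscheme $Z \subset A$ defined over $\kk$ is disjoint from $F_q$, so there is a restriction map $V \to \HH^0({\sh O}_Z) \otimes K$. Let $r(Z)$ be its rank.

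\begin{prop}\label{derivation}
The restriction of this map to $V_\ell$ has rank $\min\{\ell+1,r(Z)\}$.
\end{prop}

\begin{proof}
Let $\partial$ be a nonzero $\kk$-derivation of $K$. It acts on ${\sh O}_{S_K}$ and on rational functions through the coefficients. It preserves the ideals of subschemes defined over $\kk$, and it does not increase the order of pole along $E_\infty$.

Choose $\phi \in \kk(E)$ with $\partial\phi \neq 0$. The rational function $f = \phi \otimes 1 - 1 \otimes \phi$ on $E_K$ vanishes at $q$, and $\partial f \in K^\times$. So $f$ is a uniformizer at $q$.

Choose $w \in V_1 \setminus V_0$. Near $F_q$ we can write $w = (ay+b)/f$, where $y$ is a fiber coordinate on $A$ and $a,b \in {\sh O}_{E_K,q}$. As a section, $w$ restricts on $E_\infty$ to a section of ${\sh O}(q)$, which must vanish at $q$. This means that $a(q)=0$. Then $b(q) \neq 0$, since otherwise $w$ would lie in $\HH^0({\sh O}(E_\infty)) = K$. After scaling $w$, we may assume that $w - \partial f/f$ has no pole along $F_q$.

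Consider the operator $T(s) = \partial s + ws$. The identity
$$ T\Big(\frac hf\Big) = \frac{\partial h}{f} + \Big(w - \frac{\partial f}{f}\Big)\frac hf $$
shows that $T$ preserves $V$. It raises the order of pole along $E_\infty$ by exactly one. It also preserves vanishing on $Z$, since $w$ is regular near $Z$.

Let $r$ be minimal such that $V_r$ contains a nonzero $s$ vanishing on $Z$. Then $s$ has a pole of order exactly $r$ along $E_\infty$, so for $\ell \geq r$ we have
$$ V_\ell = V_{r-1} \oplus \langle s, Ts, \dots, T^{\ell-r}s \rangle. $$
Restriction to $Z$ is injective on the first summand and zero on the second. Hence $r=r(Z)$, and the proposition follows.
\end{proof}

In characteristic $p$, let $u$ be a regular function on $A$ with polar divisor $pE_\infty$. Its level curves are the smooth members of $|pE_\infty|$.

\begin{prop}\label{rank}
Let $Z$ be the union of fat points of multiplicities $m_1,\dots,m_n$ at distinct points $x_1,\dots,x_n \in A(\kk)$. In positive characteristic, assume that the values $u(x_i)$ are distinct. Then $r(Z) = \sum_i \lambda(m_i)$.
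\end{prop}

\begin{proof}
In characteristic $0$, apply Lemma \ref{span} over the algebraic closure of $K$.

Suppose that the characteristic is $p$. The image of $V$ in $\bigoplus_i ({\sh O}_{x_i}/{\mathfrak m}_{x_i}^{m_i}) \otimes K$ is a $K[u]$-submodule, and the $i$th summand is killed by $(u-u(x_i))^{m_i}$. By the Chinese remainder theorem, the image is the direct sum of its projections. We may therefore assume that $Z$ is a single $m$-fold point $x$, with $u(x)=0$. Write $r_m$ for $r(Z)$ and $V(m)$ for the kernel of restriction to $Z$.

Let $C \subset A_K$ be the curve $u=0$. The filtration of $\rho_*{\sh O}_A$ shows that $\HH^1(A_K,{\sh O}(F_q))=0$, so $V/uV = \HH^0(C,{\sh O}_C(F_q))$. The divisor $F_q|_C - px$ has degree $0$. It is not principal, because its pushforward to $E_K$ is $p(q-\rho(x))$ and $q$ is the generic point. Since $C$ has genus one, restriction gives an isomorphism
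\begin{equation}\label{iso}
V/uV \stackrel{\sim}{\longrightarrow} {\sh O}_{C,x}/{\mathfrak m}_{C,x}^p.
\end{equation}

The powers of $u$ filter ${\sh O}_Z \otimes K$ with quotients $u^a \cdot ({\sh O}_{C,x}/{\mathfrak m}_{C,x}^{m-a})$, for $0 \leq a < m$. If $m \leq p$, then $u^aV$ surjects onto the $a$th quotient by (\ref{iso}), so $r_m = \binom{m+1}{2}$.

If $m>p$, then (\ref{iso}) shows that $V(m) \subset uV$. As $u$ vanishes to order one at $x$, we get $V(m) = uV(m-1)$. Hence $r_m = \dim V/uV + r_{m-1} = p + r_{m-1}$. This gives (\ref{lambda}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{atiyah}]
Let $x_1,\dots,x_n$ be as in Proposition \ref{rank}. The two propositions give the stated dimension when $q$ is the generic point, hence for all but finitely many $q \in E(\kk)$. So this is the dimension for general $(x_1,\dots,x_n,q) \in A^n \times E$. Since translations of $E$ lift to $S$, it is also the dimension for any fixed $q$ and general $x_1,\dots,x_n$.
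\end{proof}

\subsection{The split ruled surface}

On $G$, the shift (\ref{shift}) plays the role of the operator $T$.

\begin{prop}\label{split}
Let $\eta$ have infinite order, let $Z \subset G$ be a finite subscheme, and let $\ell \geq 0$. For general $M \in \Pic^1(E)$, the map $V_{0,\ell}(M) \to \HH^0(Z,\rho^*M|_Z)$ has maximal rank.
\end{prop}

\begin{proof}
Let $r_\ell$ be the maximum of the rank over all $M$, which is attained for general $M$, and put $r_{-1}=0$. Then $r_\ell - r_{\ell-1}$ is $0$ or $1$.

Suppose that $r_\ell=r_{\ell-1}$. For general $M$, the spaces $V_{0,\ell}(M \otimes \eta)$ and $V_{0,\ell-1}(M \otimes \eta)$ have the same image on $Z$. By (\ref{shift}), so do $V_{1,\ell+1}(M)$ and $V_{1,\ell}(M)$. Hence $r_{\ell+1}=r_\ell$.

The sequence $r_\ell$ therefore increases by one at each step until it becomes constant. By Lemma \ref{span}, some $V_{a,b}(M) = V_{0,b-a}(M \otimes \eta^a)$ surjects onto the sections on $Z$. So the constant is the length of $Z$.
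\end{proof}

\subsection{Higher degree and the heat equation}

If $\deg M = d$, the same argument shows only that the increments $r_\ell - r_{\ell-1}$ do not increase. Over $\cc$, we can also vary $E$, and this forces them to drop strictly while they are between $1$ and $d-1$.

\begin{prop}\label{heat}
Let $\kk=\cc$, let $Z$ be a finite planar scheme of length $N$, and let $d,R \geq 1$. There exist $E$, $\eta$, $M \in \Pic^d(E)$ and an embedding $Z \subset G$ such that $V_{0,R-1}(M) \to \HH^0(Z,\rho^*M|_Z)$ is
$$ \text{injective if } N > d(R-1)+\binom d2, \qquad \text{surjective if } N < d(R+1)-\binom d2. $$
\end{prop}

\begin{proof}
Put $B = \HH^0({\sh O}_Z)$. Embed $Z$ in the polydisc $|\alpha|,|\beta|<1/4$ in $\cc^2$ and regard the coordinates $\alpha,\beta$ as elements of $B$. The units $b_1 = e^{2\pi i\alpha/d}$ and $b_2 = e^{-2\pi i \beta}$ generate the algebra $B$, since these two functions embed the polydisc in $\cc^2$.

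For $\nu \in \zz/d$, $z \in \cc$ and $\tau$ in the upper half plane, define the $B$-valued theta function
$$ \psi_\nu(z,\tau) = \sum_{k \equiv \nu \bmod d} \exp\Big( \frac{\pi i \tau}{d}(k+\alpha)^2 + 2\pi i (k+\alpha)(z+\beta) \Big). $$
Write $\partial = \partial/\partial z$ and ${\sh H} = 4\pi i d\, \partial/\partial\tau - \partial^2$. Termwise computation gives ${\sh H}\psi_\nu=0$ and
\begin{equation}\label{quasi}
\psi_\nu(z+1/d) = e^{2\pi i\nu/d}\, b_1 \psi_\nu(z), \qquad \psi_\nu(z+\tau/d) = e^{-\pi i\tau/d - 2\pi i z}\, b_2 \psi_{\nu+1}(z).
\end{equation}
Let ${\sh K}$ be the field of meromorphic functions of $(z,\tau)$. Let $U_j \subset B \otimes {\sh K}$ be the ${\sh K}$-span of all $\partial^a\psi_\nu$ with $0 \leq a<j$, and put
$$ W_j = \Big\{ c \in {\sh K}^{\zz/d} : \sum_\nu c_\nu \partial^j\psi_\nu \in U_j \Big\}, \qquad \delta_j = \dim U_{j+1}/U_j = d - \dim W_j. $$
The two substitutions in (\ref{quasi}) carry $U_j$ onto $b_1U_j$ and $b_2U_j$ respectively. We will also use that a subspace of ${\sh K}^m$ which is stable under $\partial$ has a basis independent of $z$, namely its reduced echelon basis.

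\emph{Step 1: $\sum_j \delta_j = N$.} The union $U_\infty$ of the $U_j$ is stable under $\partial$, hence under both substitutions, hence under multiplication by $b_1$ and $b_2$. So it is an ideal of $B \otimes {\sh K}$. It contains $\psi_0$, which is a unit because its value at each point of $Z$ is a nonzero function. Thus $U_\infty = B \otimes {\sh K}$.

\emph{Step 2: $W_j + \partial W_j \subset W_{j+1}$.} For $c \in {\sh K}$ and any solution $\varphi$ of ${\sh H}\varphi=0$, we have
$$ {\sh H}(c\varphi) = ({\sh H}c)\,\varphi - 2(\partial c)(\partial\varphi). $$
So both $\partial$ and ${\sh H}$ map $U_j$ into $U_{j+1}$. Let $c \in W_j$. Applying $\partial$ to $\sum c_\nu\partial^j\psi_\nu \in U_j$ gives $c \in W_{j+1}$, and applying ${\sh H}$ gives $\partial c \in W_{j+1}$.

\emph{Step 3: if $\delta_j=\delta_{j+1}$, then $\delta_j$ is $0$ or $d$.} In this case $W_j=W_{j+1}$ is stable under $\partial$ by Step 2, so it is spanned by vectors $c$ independent of $z$. For such $c$, apply the two substitutions to $\sum c_\nu\partial^j\psi_\nu \in U_j$ and cancel the units. We find that $(e^{2\pi i\nu/d}c_\nu)_\nu$ and $(c_{\nu-1})_\nu$ lie in $W_j$. A subspace stable under a diagonal matrix with distinct eigenvalues is spanned by coordinate vectors. If it is also stable under the cyclic shift, it is zero or the whole space.

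\emph{Step 4: counting.} The sequence $\delta_j$ is nonincreasing, has sum $N$, and takes each of the values $1,\dots,d-1$ at most once. If $\dim U_R<dR$, then $\delta_{R-1}<d$, so $\sum_{j \geq R-1}\delta_j \leq \binom d2$ and $N \leq d(R-1)+\binom d2$. If $\dim U_R<N$, then $\delta_R>0$, so $\sum_{j \leq R}(d-\delta_j) \leq \binom d2$ and $N \geq d(R+1)-\binom d2$. Thus the first hypothesis of the proposition gives $\dim U_R=dR$, and the second gives $\dim U_R=N$.

\emph{Step 5: passing to $G$.} Fix $(z,\tau)$ at which the vectors $\partial^a\psi_\nu \in B$ with $a<R$ have rank $\dim U_R$. Divided differences converge to derivatives. So for small $h \neq 0$ the vectors $\psi_\nu(z+jh,\tau)$, $0 \leq j<R$, have rank at least $\dim U_R$. Up to a unit of $B$ independent of $\nu$ and $j$, these vectors are
\begin{equation}\label{sections}
y^j\theta_\nu(x+z+jh), \quad \text{where } x = \beta+\alpha\tau/d, \quad y = e^{2\pi i h\alpha},
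\end{equation}
and $\theta_\nu(x) = \sum_{k \equiv \nu} e^{\pi i\tau k^2/d+2\pi i kx}$.

Let $E = \cc/(\zz+\tau\zz)$. Let $M$ and $\eta$ have trivial factors of automorphy for the period $1$, and factors $e^{-\pi i d\tau-2\pi i d(x+z)}$ and $e^{-2\pi i dh}$ for the period $\tau$. Then $G$ is the quotient of $\cc \times \cc^\times$ by $(x,y) \sim (x+1,y) \sim (x+\tau,e^{2\pi i dh}y)$, and the functions $y^j\theta_\nu(x+z+jh)$ form a basis of $V_{0,R-1}(M)$. The formulas for $x$ and $y$ in (\ref{sections}) define a morphism $Z \to G$ under which this space pulls back with rank at least $\dim U_R$. The same then holds for a general embedding.
\end{proof}

\begin{rmk}
For $d=2$, the two inequalities read $N \geq 2R$ and $N \leq 2R$. So on these ruled surfaces, Proposition \ref{heat} gives maximal rank for every $Z$ in degree two as well.
\end{rmk}

\section{Proof of the main results}

\subsection{Degeneration to a union of rational surfaces}

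We will make $P$ appear in a type II degeneration of K3 surfaces. Over $\cc$ such degenerations are classical \cite{Fr83, KN94}, and the gluing of two nine-point blowups of the plane is studied in \cite{KU22}. We need a polarized smoothing in every characteristic, so we include the argument. The polarization is handled as in \cite{De81}.

Given $\eta \in \Pic^0(E)$ and $q \in E$, embed $E$ as a plane cubic. Choose $x_1,\dots,x_8 \in E$ general subject to ${\sh O}_E(3)(-x_1-\dots-x_8) \cong \eta(q)$. These points are distinct, no three are on a line, no six are on a conic, and no cubic through all of them is singular at one of them. Indeed, each failure would impose a further nontrivial condition in $\Pic(E)$. Their blowup is thus a del Pezzo surface of degree one.

Let $X=X(\eta,q)$ be the blowup of this del Pezzo surface at $q$, with exceptional curve $e$. We denote the strict transform of the cubic again by $E$. Then
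$$ K_X=-E, \qquad {\sh O}_X(E)|_E \cong \eta, \qquad {\sh O}_X(e)|_E \cong {\sh O}_E(q). $$
The divisor $E$ is nef, and $E+e$ is the pullback of the ample anticanonical class of the del Pezzo surface. By Nakai's criterion, $e+aE$ is ample for $a \geq 2$.

Now let $g \geq 4$ and $M \in \Pic^1(E)$. Write $M={\sh O}_E(q_0)$ and $M \otimes \eta^g = {\sh O}_E(q_\infty)$. Let $Y$ be the normal crossing surface obtained by gluing
$$ X_0 = X(\eta,q_0) \quad \text{and} \quad X_\infty = X(\eta^{-1},q_\infty) $$
along $E$. The bundles ${\sh O}_{X_0}(e_0+2E)$ and ${\sh O}_{X_\infty}(e_\infty+(g-2)E)$ both restrict to $M \otimes \eta^2$ on $E$. They glue to an ample line bundle $L$ on $Y$ with $L^2=2g-2$.

\begin{lem}\label{smoothing}
The pair $(Y,L)$ is the central fiber of a flat projective polarized family ${\sh Y} \to \Spec \kk[[t]]$, formally of the form $uv=t$ at the points of $E$, whose geometric generic fiber is a primitively polarized K3 surface.
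\end{lem}

\begin{proof}
Since $E$ is a connected anticanonical curve on both rational components, $\omega_Y \cong {\sh O}_Y$ and $\HH^1(Y,{\sh O}_Y)=0$. The two normal bundles of $E$ are inverse to each other, so $Y$ is $d$-semistable. It therefore carries a log structure of semistable type, which is log smooth over the standard log point \cite[\S11]{Ka96}. Let $\Omega$ be the sheaf of relative log differentials. It is locally free and restricts to $\Omega^1_{X_i}(\log E)$ on $X_i$.

By \cite[Proposition 3.14]{Ka89}, the obstruction to extending a log smooth lifting from $\kk[t]/(t^n)$ to $\kk[t]/(t^{n+1})$ lies in $\HH^2(Y,\Omega^\vee)$. If it vanishes, the extensions form a torsor under $\HH^1(Y,\Omega^\vee)$. Here the log structure of the base is given by $t$, so the liftings are flat and \'etale locally of the form $uv=t$ along $E$.

We claim that $\HH^0(Y,\Omega)=0$ and that $c_1(L) \neq 0$ in $\HH^1(Y,\Omega)$. On each component $X$ we have $\HH^0(\Omega^1_X)=0$, so the residue sequence gives an exact sequence
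$$ 0 \longrightarrow \HH^0(\Omega^1_X(\log E)) \longrightarrow \kk \xrightarrow{\ c_1(E)\ } \HH^1(\Omega^1_X) \longrightarrow \HH^1(\Omega^1_X(\log E)). $$
The class $c_1(E)$ is nonzero because $E \cdot e=1$. The class $c_1(L|_X)$ is not a multiple of it, because $L \cdot E=1$ and $E^2=0$. This proves the claim in every characteristic.

By Serre duality, $\HH^2(Y,\Omega^\vee)=0$, and cup product with $c_1(L)$ maps $\HH^1(Y,\Omega^\vee)$ onto $\HH^2(Y,{\sh O}_Y) \cong \kk$. Suppose that $(Y,L)$ has been lifted modulo $t^n$. The surface then lifts modulo $t^{n+1}$, and the obstruction to lifting the line bundle lies in $\HH^2(Y,{\sh O}_Y)$. Changing the lifting of the surface by $\kappa \in \HH^1(Y,\Omega^\vee)$ changes this obstruction by $\pm\kappa \cup c_1(L)$, so we can make it vanish. We obtain a formal lifting of $(Y,L)$, which is algebraizable by Grothendieck's existence theorem since $L$ is ample.

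The local equations and properness show that the generic fiber is smooth. It has $h^0({\sh O})=1$ and $h^1({\sh O})=0$ by semicontinuity. A trivialization of $\omega_Y$ lifts because $\HH^1(\omega_Y)=0$. So the generic fiber is a K3 surface.

Suppose finally that the polarization becomes an $r$th power over a finite extension of $\kk((t))$. After base change to the valuation ring of that extension, ${\sh Y} \setminus X_\infty$ is smooth over the base, with integral central fiber $X_0 \setminus E$. Its Picard group is therefore that of its generic fiber. It follows that $L$ is divisible by $r$ in $\Pic(X_0 \setminus E) = \Pic(X_0)/\zz E$. Intersection with $E$ is well defined on this group, and $L \cdot E=1$. Hence $r=1$.
\end{proof}

\subsection{Reduction to the ruled component}

Let $(S,{\sh L})$ be the K3 surface associated by Lemma \ref{smoothing} to $E$, $\eta$, $M$ and $g \geq 4$.

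\begin{prop}\label{transfer}
Let $Z \subset G$ be a finite subscheme and $d \geq 1$. If $d=1$, put $c=0$. If $d \geq 2$, assume that $\mathrm{char}(\kk)=0$ and put $c=d$. Suppose that restriction to $Z$ is either injective on $V_{0,dg}(M^d)$ or surjective on $V_{c,dg-c}(M^d)$. Then $Z$ is nonspecial for $(S,{\sh L}^d)$.
\end{prop}

\begin{proof}
Make the base change $t=s^2$ and blow up $E$. The result is a regular scheme $\widetilde{\sh Y}$ over $\kk[[s]]$ with reduced central fiber $\widetilde Y = X_0 \cup P \cup X_\infty$. Here $P$ is a ruled surface over $E$, which meets $X_0$ and $X_\infty$ transversally along disjoint sections $E_0$ and $E_\infty$. The central fiber is principal, so ${\sh O}(X_i)|_{X_i} \cong {\sh O}_{X_i}(-E)$. Hence $E_0$ and $E_\infty$ have normal bundles $\eta^{-1}$ and $\eta$ in $P$, and $P$ is the surface of Section 1.

The family is smooth along $G \subset P$. So the embedding $Z \subset G$ extends to a closed embedding $Z \times \Spec \kk[[s]] \subset \widetilde{\sh Y}$, whose ideal sheaf is flat over $\kk[[s]]$.

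For $a \in \{0,c\}$, let ${\sh N}_a$ be the pullback to $\widetilde{\sh Y}$ of the $d$th power of the polarization, twisted by
$$ (2d-a)X_0+((g-2)d-a)X_\infty. $$
It restricts to ${\sh L}^d$ on the generic fiber, and
$$ {\sh N}_a|_{X_i} \cong {\sh O}_{X_i}(de_i+aE), \qquad {\sh N}_a|_P \cong \rho^*M^d\big((dg-a)E_\infty-aE_0\big). $$
Thus $\HH^0(P,{\sh N}_a|_P) = V_{a,dg-a}(M^d)$ and $\HH^1(P,{\sh N}_a|_P)=0$. On $\widetilde Y$ there is an exact sequence
\begin{equation}\label{central}
0 \longrightarrow \bigoplus_{i=0,\infty} {\sh O}_{X_i}(de_i+(a-1)E) \longrightarrow {\sh N}_a|_{\widetilde Y} \otimes {\sh I}_Z \longrightarrow {\sh N}_a|_P \otimes {\sh I}_Z \longrightarrow 0.
\end{equation}

In the injective case, take $a=0$. The divisor $de_i-E$ has intersection number $-1$ with the nef divisor $E+e_i$, so it is not effective. Both outer terms of (\ref{central}) then have $\HH^0=0$. By semicontinuity, $\HH^0(S,{\sh L}^d \otimes {\sh I}_Z)=0$.

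In the surjective case, take $a=c$. If $d=1$, then $\HH^1({\sh O}_{X_i}(e_i-E))$ is dual to $\HH^1({\sh O}_{X_i}(-e_i))=0$. If $d \geq 2$, then $de_i+(d-1)E = K_{X_i}+d(E+e_i)$ has vanishing $\HH^1$ by the Kawamata--Viehweg theorem. Both outer terms of (\ref{central}) then have $\HH^1=0$. By semicontinuity, $\HH^1(S,{\sh L}^d \otimes {\sh I}_Z)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may enlarge $\kk$ so that there is an elliptic curve $E$ with a line bundle $\eta \in \Pic^0(E)$ of infinite order. Fix an embedding $Z \subset G$.

(a) The moduli stack of primitively polarized K3 surfaces of degree $2g-2$ is geometrically irreducible. This is classical in characteristic $0$, and it is a theorem of Madapusi \cite[Theorem A]{Ma25} in every positive characteristic. We use it only to know that nonempty open subsets are dense. By Lemma \ref{open}, it suffices to find one such surface, over any extension of $\kk$, for which $Z$ is nonspecial.

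Let $g \geq 4$. Proposition \ref{split} provides $M \in \Pic^1(E)$ such that restriction to $Z$ has maximal rank on $V_{0,g}(M)$. Proposition \ref{transfer} with $d=1$ gives the required surface.

Let $g=2$ or $3$. Adding reduced points to $Z$ or passing to a subscheme, we may assume that $Z$ has length $g+1$; note that a morphism from a subscheme of $Z$ to a smooth surface extends to $Z$. A basis of $\HH^0({\sh O}_Z)$ containing $1$ embeds $Z$ in $\pp^g$. The image lies in no hyperplane, and it is cut out by the quadrics given by the multiplication table.

If $g=2$, take a K3 surface which is a separable double cover of $\pp^2$, move $Z$ off the branch curve by a projective transformation, and lift it to the cover. If $g=3$, take a general quartic containing $Z$. It is smooth at the points of $Z$ because $Z$ is planar. It is smooth elsewhere because a singularity at a given point outside $Z$ imposes four conditions on these quartics. In both cases $Z$ is nonspecial.

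For the last assertion of (a), note that injectivity of restriction passes to larger schemes. It is therefore enough to consider the tuples $(m_i)$ with $\sum \binom{m_i+1}{2} \leq g+1$, together with the minimal tuples with $\sum \binom{m_i+1}{2} \geq g+1$. These are finite in number, and we intersect the corresponding open sets.

(b) By Proposition \ref{split}, choose $M={\sh O}_E(q)$ such that restriction to $Z$ has maximal rank on $V_{0,d}(M)$. Let $X=X(\eta,q)$. Restricting to $E$ shows, by induction on $d$, that ${\sh O}_X(e+dE)$ has $d+1$ independent sections and no higher cohomology. By Lemma \ref{open}, it suffices to treat this $X$.

Blow up $E \times \{0\}$ in $X \times \Spec\kk[[s]]$. The central fiber becomes $X \cup P$, glued along $E_0$. Twist the pullback of ${\sh O}_X(e+dE)$ by $d$ times the component $X$. The resulting bundle restricts to ${\sh O}_X(e)$ on $X$ and to $\rho^*M(dE_\infty)$ on $P$. We obtain a sequence like (\ref{central}) whose left term is ${\sh O}_X(e-E)$, which has $\HH^0=\HH^1=0$. We conclude as in Proposition \ref{transfer}. \qed

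\subsection{Proof of Theorem \ref{multiples}}

As before, it suffices to find one K3 surface. Let $N$ be the length of $Z$. If (\ref{window}) fails, then
$$ N > d^2g+\binom d2 \qquad \text{or} \qquad N < d(dg-2d+2)-\binom d2. $$
Put $a=0$ in the first case and $a=d$ in the second, and let $R=dg-2a+1$. Proposition \ref{heat} gives $E$, $\eta$, $M' \in \Pic^d(E)$ and an embedding $Z \subset G$ such that restriction from $V_{0,R-1}(M')$ to $Z$ is injective in the first case and surjective in the second.

Choose $M \in \Pic^1(E)$ with $M^d \otimes \eta^a \cong M'$. By (\ref{shift}), $V_{0,R-1}(M') = V_{a,dg-a}(M^d)$, so Proposition \ref{transfer} applies. The statement for very general surfaces follows because there are countably many tuples $(d,m_1,\dots,m_n)$. \qed

\end{document}
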